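\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ad}{\operatorname{ad}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{An elementary proof that irreducible subfactors are generic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee and Nelson proved that, for $n\geq 2$, the $n$-tuples of self-adjoint contractions generating an irreducible subfactor of a separable $\mathrm{II}_1$ factor are a dense $G_\delta$ set for the $2$-norm. We give a short, self-contained proof that uses no free probability, ultrapowers, or hyperfinite subfactors. It rests on one observation: for all but countably many $t$, the elements of a given abelian subalgebra that commute with $x+th$ also commute with $h$.
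\end{abstract}

\maketitle

\section*{Introduction}

A von Neumann subalgebra $N$ of a factor $M$ is \emph{irreducible} when the scalars are the only elements of $M$ commuting with it. The center of $N$ is then trivial, so $N$ is a subfactor. The purpose of this note is to give an elementary proof of the following theorem of Y. Lee and B. Nelson \cite[Theorem 1]{LN25}.

\begin{thm}\label{thm}
Suppose that $M$ is a separable $\mathrm{II}_1$ factor and $n\geq 2$ is an integer. The tuples $x\in (M_{s.a.})_1^{\oplus n}$ with $W^*(x)'\cap M=\C$ form a dense $G_\delta$ subset of $(M_{s.a.})_1^{\oplus n}$ for the metric
\[
    d(x,y)=\max_{1\leq i\leq n}\|x_i-y_i\|_2.
\]
\end{thm}

\noindent We write $M_{s.a.}$ for the self-adjoint part of $M$ and $(S)_1$ for the set of contractions in $S\subset M$. \emph{Separable} means that the predual, or equivalently $L^2(M,\tau)$, is separable.

The proof in \cite{LN25} perturbs a tuple by semicircular elements, which Popa's independence theorem \cite{Pop14} provides in an ultrapower. It then appeals to conjugate systems, closable derivations, and anticoarse spaces. A shorter route is available from earlier work of J. Fang, R. Shi, and S. Wen \cite[Theorem 2.1]{FSW18}, who extended a theorem of Halmos \cite{Hal68} by showing that irreducible operators are norm dense in any separable factor. This implies the density in Theorem~\ref{thm}. Their block matrix construction needs an irreducible pair in each diagonal corner as input, and they obtain it from Popa's theorem on irreducible hyperfinite subfactors \cite{Pop81} and the single generation of the hyperfinite factor. The extension to non-factors in \cite{AMSSY25} follows the same pattern. Such a pair is also provided by the recent solution of the generator problem \cite{OAI26}, whose proof uses both of Popa's theorems.

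Our argument does not need to know in advance that an irreducible pair exists. In place of the results above it uses the following proposition, whose proof takes a few lines (see Section~\ref{sec:prop}).

\begin{prop}\label{prop}
Let $A$ be an abelian von Neumann subalgebra of a separable tracial von Neumann algebra $(M,\tau)$, and let $x,h\in M_{s.a.}$. For all but countably many $t\in\R$,
\[
    A\cap\{x+th\}'\subset\{h\}'.
\]
\end{prop}

\noindent To deduce Theorem~\ref{thm} (see Section~\ref{sec:thm}), we move the first entry of a tuple so that its relative commutant becomes abelian, and then move the second entry in a direction $h$. The relative commutant of the new tuple commutes with $h$, and Baire's theorem handles all directions at once. Besides Baire's theorem, we use only the spectral theorem, basic Hilbert space theory, and the standard fact that $(M)_1$ is complete for the $2$-norm \cite[Proposition III.5.3]{Tak02}.

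Several of these ideas have precedents. The two perturbations are modeled on the proof of Halmos's theorem by Radjavi and Rosenthal \cite{RR69}, in which one operator is made diagonal with distinct eigenvalues and the other is given non-zero matrix entries. Proposition~\ref{prop} replaces the second step when there are no minimal projections. It is a version, for the left and right actions of $A$, of the familiar principle that a typical vector in a one-parameter family has the largest spectral type in the family (compare \cite{Ale82}). The weak compactness argument for openness is Halmos's and also appears in \cite{FSW18}. Obtaining density from Baire's theorem is the scheme of \cite{LN25}, where it is credited to Gao, Kunnawalkam Elayavalli, Patchell, and Tan. The contribution of this note is the use of Proposition~\ref{prop} for the density step.

\section{Proof of Proposition~\ref{prop}}\label{sec:prop}

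For $a\in M$, let $\ad_a$ be the bounded operator $\xi\mapsto a\xi-\xi a$ on $L^2(M,\tau)$. Its adjoint is $\ad_{a^*}$ because $\tau$ is a trace, and $\ad_a$ commutes with $\ad_b$ whenever $a$ commutes with $b$.

For $t\in\R$ put $A_t:=A\cap\{x+th\}'$, which is a $*$-algebra since $x+th$ is self-adjoint. Take $s\neq t$, $z\in A_s$, and $w\in A_t$. As $A$ is abelian,
\[
    T:=\ad_{w^*}\ad_z=\ad_z\ad_{w^*}.
\]
The first expression gives $T(x+sh)=0$ and the second gives $T(x+th)=0$. Subtracting, we get $T(h)=0$, and therefore
\[
    \langle [z,h],[w,h]\rangle=\langle T(h),h\rangle=0.
\]
So the subspaces $\{[z,h]\colon z\in A_t\}$, $t\in\R$, are pairwise orthogonal. Since $L^2(M,\tau)$ is separable, all but countably many of them are zero. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm}}\label{sec:thm}

We begin with a standard lemma. Its proof is von Neumann's construction of a single generator for an abelian von Neumann algebra (compare \cite[Theorem 7.12]{RR73}).

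\begin{lem}\label{lem}
Let $(M,\tau)$ be a separable tracial von Neumann algebra. Given $x\in M_{s.a.}$ and $\epsilon>0$, there is $y\in M_{s.a.}$ such that $\|x-y\|\leq\epsilon$ and $\{y\}'\cap M$ is abelian.
\end{lem}
\begin{proof}
After rescaling we may take $\epsilon=1$. Choose a maximal abelian $*$-subalgebra $A\subset M$ containing $x$, and a $2$-norm dense sequence $p_1,p_2,\ldots$ in the set of projections of $A$. Define
\[
    g:=\sum_{k\geq 1}3^{-k}p_k \qquad\text{and}\qquad y:=\lfloor x\rfloor+g,
\]
where the integer part is taken by Borel functional calculus. Since $0\leq g\leq\frac12$, we have $\|x-y\|\leq 1$. Moreover $g$ commutes with $\lfloor x\rfloor$, so $g=y-\lfloor y\rfloor\in W^*(y)$. The $p_k$ are the ternary digits of $g$: the bound $0\leq g-\frac13p_1\leq\frac16$ gives $p_1=1_{[1/3,1/2]}(g)$, the same argument applied to $3g-p_1$ gives $p_2$, and so on. An element of $M$ commuting with $y$ thus commutes with every $p_k$, hence with $A$, and so lies in $A$.
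\end{proof}

Now let $M$ and $n$ be as in the theorem, and write $X:=(M_{s.a.})_1^{\oplus n}$. The ball $(M)_1$ is a closed, bounded, convex subset of $L^2(M,\tau)$. Consequently $(M)_1$ is weakly sequentially compact and $(X,d)$ is complete. Choose a $2$-norm dense sequence $(a_k)_{k\in\N}$ in $M_{s.a.}$, and for $k,m\in\N$ set
\[
    G_{k,m}:=\left\{x\in X\colon |\langle [z,a_k],a_m\rangle|<1 \text{ for all } z\in (W^*(x)'\cap M)_1\right\}.
\]

\emph{Each $G_{k,m}$ is open.} Suppose that $x^{(\ell)}\to x$ in $X$ with $x^{(\ell)}\notin G_{k,m}$. Pick $z_\ell\in (W^*(x^{(\ell)})'\cap M)_1$ with $|\langle [z_\ell,a_k],a_m\rangle|\geq 1$. After passing to a subsequence, $z_\ell$ converges weakly in $L^2(M,\tau)$ to some $z\in(M)_1$. For every $a\in M$ we then have $[z_\ell,a]\to[z,a]$ weakly, since $\ad_a$ is bounded. Taking $a=a_k$ gives $|\langle [z,a_k],a_m\rangle|\geq 1$. Taking $a=x_i$ gives $[z,x_i]=0$, because
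\[
    \|[z_\ell,x_i]\|_2=\|[z_\ell,x_i-x_i^{(\ell)}]\|_2\leq 2\,d(x,x^{(\ell)})\to 0.
\]
Hence $x\notin G_{k,m}$.

\emph{Each $G_{k,m}$ is dense.} Let $x\in X$ and $0<\epsilon<1$. Lemma~\ref{lem} provides $y_1\in M_{s.a.}$ such that $\|y_1-(1-\epsilon)x_1\|\leq\epsilon$ and $A:=\{y_1\}'\cap M$ is abelian. Proposition~\ref{prop} then provides $t\in\R$ with $\|ta_k\|\leq\epsilon$ such that $y_2:=(1-\epsilon)x_2+ta_k$ satisfies $A\cap\{y_2\}'\subset\{a_k\}'$. Put $y_i:=x_i$ for $i\geq 3$. The tuple $y$ lies in $X$, we have $d(x,y)\leq\max_i\|x_i-y_i\|\leq 2\epsilon$, and
\[
    W^*(y)'\cap M\subset A\cap\{y_2\}'\subset\{a_k\}'.
\]
In particular $y\in G_{k,m}$.

By Baire's theorem, $G:=\bigcap_{k,m}G_{k,m}$ is a dense $G_\delta$ subset of $X$. It clearly contains every $x$ with $W^*(x)'\cap M=\C$. Conversely, let $x\in G$ and $z\in(W^*(x)'\cap M)_1$. By density of the $a_k$, we have $|\langle[z,a],b\rangle|\leq 1$ for all $a,b\in M_{s.a.}$. Replacing $b$ by arbitrarily large multiples shows that these inner products vanish. Since $M_{s.a.}$ spans $M$, it follows that $z$ is central in $M$, and hence scalar. Thus $G$ is exactly the set in Theorem~\ref{thm}. \hfill$\blacksquare$

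\begin{rem}\label{rem}
The hypothesis that $M$ is a $\mathrm{II}_1$ factor was used only to say that central elements are scalar. For any separable tracial von Neumann algebra, the proof shows that the tuples whose relative commutant is the center of $M$ form a dense $G_\delta$ set. Because the perturbations are small in operator norm, the same is true for the complete metric $\max_i\|x_i-y_i\|$. After rescaling, this recovers the tracial case of the norm density in \cite[Theorem 2.1]{FSW18} and \cite[Corollary 2.8]{AMSSY25}. Finally, only two entries are ever moved, so the argument also applies to countably infinite tuples with the metric $\sup_i\|x_i-y_i\|_2$.
\end{rem}

\end{document}
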